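\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\longmap}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheoremstyle{numbered}{}{}{\itshape}{}{\bfseries}{}{ }
  {\thmnumber{#2.\hspace{1.5mm}}\thmname{#1}.}
\newtheoremstyle{lettered}{}{}{\itshape}{}{\bfseries}{}{ }
  {\thmname{#1}\thmnote{ #3}.}
\numberwithin{equation}{subsection}
\theoremstyle{numbered}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{lettered}
\newtheorem*{thmintro}{Theorem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{The word problem for $\delta$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

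\begin{abstract}
We prove that the word problem and the isomorphism problem for finitely presented
$\delta$-rings are unsolvable, and that they remain so after $p$-adic completion and after
reduction modulo $p$. Thus the arithmetic analogue of Ritt's membership problem for differential
ideals has a negative answer. The same holds for $\lambda$-rings and for the analogues of
$\delta$-rings over local and global fields. The proof rests on the fact that, in characteristic
$p$, Witt vectors of square zero multiply without cross terms or carries. This lets us compute
exactly the special fibers of a large class of singular arithmetic jet spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime number. A $\delta$-ring is a commutative ring $A$ with a map
$\delta\colon A\to A$ such that $\delta(1)=0$ and
\begin{align*}
\delta(x+y)&=\delta(x)+\delta(y)-\sum_{i=1}^{p-1}\frac1p\binom pi x^iy^{p-i},\\
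\delta(xy)&=x^p\delta(y)+y^p\delta(x)+p\,\delta(x)\delta(y).
\end{align*}
These rules make $\varphi(x)=x^p+p\,\delta(x)$ a ring endomorphism lifting the Frobenius map.
The notion is due to Joyal~\cite{Joyal}. It underlies Buium's arithmetic differential
equations~\cite{Buium-book}, where $\delta$ takes the place of a derivation, and the prismatic
cohomology of Bhatt and Scholze~\cite{Bhatt-Scholze}.

In both subjects, $\delta$-rings are often given by generators and relations. The free
$\delta$-ring $\bZ\{u_1,\dots,u_m\}$ is the polynomial ring on the symbols $\delta^i(u_j)$, and to
impose relations $f_1,\dots,f_r$ is to form the quotient
$$
A=\bZ\{u_1,\dots,u_m\}\big/\big(\delta^i(f_j)\;:\;i\geq0,\ 1\leq j\leq r\big).
$$
The word problem asks for an algorithm that decides whether a given polynomial in the
$\delta^i(u_j)$ vanishes in $A$. Since one nearly always completes at $p$, the versions of most
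interest concern the $p$-adic completion of $A$ and the ring $A/pA$.

With a derivation in place of $\delta$, this is the membership problem for differential ideals,
which goes back to Ritt~\cite{Ritt}. Gallo, Mishra and Ollivier~\cite{GMO} proved it unsolvable
for infinite recursive sets of generators, and Umirbaev~\cite{Umirbaev} did so for finite sets
when there are at least two derivations. I have not seen the arithmetic problem posed in print,
but existing results bear on it at two extremes. If $p$ is inverted, a $\delta$-ring is simply a
ring with an endomorphism, or difference ring, and here one meets unsolvability. Pogudin, Scanlon
and Wibmer~\cite{PSW} proved that nilpotence in finitely presented difference rings cannot be
decided, and Ghosh and Lopez~\cite{Ghosh-Lopez} have negative results on membership in ideals
stable under a group acting on the variables. On the other hand, nilpotence in $A/pA$ can be
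decided. This follows from the work of B\'elair, Macintyre and Scanlon~\cite{BMS}; see
\ref{pro:nilpotence}.

Neither extreme settles the word problem for $A/pA$. The negative results for difference rings
work by using the endomorphism to copy finitely many relations to infinitely many new variables.
Modulo $p$, however, $\varphi$ only raises a relation to the $p$-th power, and $\delta$ does not
copy relations at all. For instance,
$$
\delta(x^2)=2x^p\delta(x)+p\,\delta(x)^2,
$$
and the relation $x^2=0$ does not force $\delta(x)^2$ to vanish modulo $p$.

\medskip

The paper is arranged as follows.

Section 1 recalls how the points of $A/pA$ are described by Witt vectors: a map from $A$ to an
$\bF_p$-algebra $B$ is the same as a solution of the equations $f_j=0$ in $W(B)$.

Section 2 contains the main computation. A Witt vector $x=(x_0,x_1,\dots)$ over $B$ has square zero
if and only if all the elements $\tau_i(x)=x_i^{p^i}$ do. For two such vectors we have
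$$
xy=\big(\tau_0(x)\tau_0(y),\ 0,\ \tau_1(x)\tau_1(y),\ 0,\ \tau_2(x)\tau_2(y),\ \dots\big),
$$
and the operator $\varphi\delta$ shifts the sequence $\tau_0(x),\tau_1(x),\dots$ by one place. So
there is a way of copying relations modulo $p$ after all, provided they are equalities between
quadratic monomials.

Section 3 uses this to compute $A/pA$ for all presentations of that kind, and section 4 shows that
such presentations suffice to simulate a two-counter machine. The main theorems are then proved in
section 5.

\begin{thmintro}[A]
There are a finitely presented $\delta$-ring $A$, elements $e,u\in A$, and a nonrecursive set
$H\subset\bN$ such that
$$
e\cdot(\varphi\delta)^n(u)=0\quad\text{if } n\in H,\qquad\qquad
e\cdot(\varphi\delta)^n(u)\notin pA\quad\text{if } n\notin H.
$$
In particular, the word problem is unsolvable in $A$, in its $p$-adic completion, and in $A/p^mA$
for every $m\geq1$.
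\end{thmintro}

\begin{thmintro}[B]
There are a finitely presented $\delta$-ring $C$ and a computable sequence of finite presentations
of $\delta$-rings $C_0,C_1,\dots$ with the following property. If $n\in H$, then $C_n$ and $C$ are
isomorphic $\delta$-rings; and if $n\notin H$, then $C_n/pC_n$ and $C/pC$ are not isomorphic as
rings. In particular, the isomorphism problem is unsolvable for finitely presented $\delta$-rings
and for their $p$-adic completions.
\end{thmintro}

The proofs work equally well with $(\bZ,p)$ replaced by a Dedekind domain and a prime element with
finite residue field, and they are written in that generality. Section 6 extends both theorems to
several primes, and hence to $\lambda$-rings. It also treats presentations in the category of
$p$-torsion-free $\delta$-rings, where the word problem is again unsolvable for a simpler reason,
and it records what is left open.

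\section{Presentations and Witt vectors}

Nothing in this section is new. For $\bZ$ it is due to Witt and Joyal~\cite{Joyal}; for general
base rings we refer to Borger~\cite{Borger}.

\subsection{} \emph{Notation.}
Rings are commutative, and $\bN=\{0,1,2,\dots\}$. Fix a Dedekind domain $R$ and an element
$\pi\in R$ such that $k=R/\pi R$ is a finite field, and assume $\pi\neq0$. Let $q$ be the
cardinality of $k$. The case considered in the introduction is $R=\bZ$ and $\pi=q=p$.

\subsection{} \emph{$\delta$-rings.}
A $\delta$-ring is an $R$-algebra $A$ with a map $\delta\colon A\to A$ such that
$\delta(r)=(r-r^q)/\pi$ for $r\in R$ and
\begin{align*}
\delta(x+y)&=\delta(x)+\delta(y)-\sum_{i=1}^{q-1}\frac1\pi\binom qi x^iy^{q-i},\\
\delta(xy)&=x^q\delta(y)+y^q\delta(x)+\pi\,\delta(x)\delta(y).
\end{align*}
The map $\varphi(x)=x^q+\pi\delta(x)$ is an $R$-algebra endomorphism commuting with $\delta$.

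The free $\delta$-ring $R\{u_s:s\in\Sigma\}$ on a set $\Sigma$ is the polynomial $R$-algebra on the
elements $\delta^i(u_s)$. The $\delta$-ring with generators $u_s$ and relations $f_j$ is its
quotient by the $\delta$-ideal generated by the $f_j$, that is, by the ideal generated by all the
$\delta^i(f_j)$. The presentation is finite if there are finitely many $u_s$ and finitely many
$f_j$.

\subsection{} \emph{Witt vectors.}\label{sub:witt}
For an $R$-algebra $B$, let $W(B)$ denote the $\delta$-ring of $\pi$-typical Witt vectors. We write
its elements as sequences $x=(x_0,x_1,\dots)$ of Witt components relative to $\pi$, and we put
$$
V(x)=(0,x_0,x_1,\dots),\qquad [b]=(b,0,0,\dots).
$$
We will use the following facts. (See \cite{Borger}, 1.19, 1.21, 3.3--3.9 and 4.2. The identities
can all be checked on ghost components.)
\begin{enumerate}
\item The map $x\mapsto x_0$ is an $R$-algebra map $W(B)\to B$. For any $\delta$-ring $A$,
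composition with it is a bijection
$$
\Hom_\delta(A,W(B))\longmap\Hom_R(A,B).
$$
For each $i$, there is an element $\theta_i\in R\{u\}$ such that $x_i=\theta_i(x)_0$ for all $B$
and all $x\in W(B)$.
\item The map $V$ is additive, and we have $V(x)\,y=V(x\,\varphi(y))$ and $\varphi V(x)=\pi x$.
\item We have $[b]\,x=(bx_0,\,b^qx_1,\,b^{q^2}x_2,\dots)$ and $\delta([b])=0$.
\item Two Witt vectors are congruent modulo the ideal $V^nW(B)$ if and only if their components of
index less than $n$ agree. We have
$$
x\equiv\sum_{i<n}V^i[x_i]\mod V^nW(B).
$$
\end{enumerate}

\begin{lemma}\label{lem:char-p}
Let $B$ be a $k$-algebra, let $x\in W(B)$, and let $a,b\in B$.
\begin{enumerate}
\item We have $\varphi(x)=(x_0^q,x_1^q,\dots)$ and $V\varphi(x)=\varphi V(x)=\pi x$.
\item We have $V^i[a]\cdot V^j[b]=V^{i+j}[a^{q^j}b^{q^i}]$.
\item We have $\delta(x)=0$ if and only if $x=[x_0]$.
\item If $b^2=0$, then $\pi[b]=0$ and $[b]\,x=[bx_0]$.
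\end{enumerate}
\end{lemma}

\begin{proof}
(a): Since $\pi=0$ in $B$, we have $\varphi(y)_0=y_0^q$ for all $y\in W(B)$. Because $\varphi$
commutes with $\delta$, it commutes with $\theta_i$. Hence
$\varphi(x)_i=\varphi(\theta_i(x))_0=x_i^q$. It follows that $\varphi$ commutes with $V$.

(b): By (a) and \ref{sub:witt}(b),
$$
V^i[a]\cdot V^j[b]=V^i\big([a]\cdot V^j[b^{q^i}]\big)=V^{i+j}\big([a^{q^j}][b^{q^i}]\big).
$$

(c): The $\delta$-ring with generator $u$ and relation $\delta(u)$ is generated by $u$ as an
$R$-algebra. By \ref{sub:witt}(a), a solution of $\delta(x)=0$ is therefore determined by $x_0$;
and $[x_0]$ is a solution.

(d): We have $b^q=0$. Apply (a) and \ref{sub:witt}(c).
\end{proof}

\subsection{} \emph{The special fiber.}\label{sub:fiber}
Let $A$ be the $\delta$-ring with generators $(u_s)_{s\in\Sigma}$ and relations $f_j$. By
\ref{sub:witt}(a), the $k$-algebra $A/\pi A$ represents the functor
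$$
B\longmapsto\{\,y\in W(B)^\Sigma\;:\;f_j(y)=0\text{ for all }j\,\}
$$
on $k$-algebras. The class of an element $g\in A$ corresponds to the function $y\mapsto g(y)_0$.
We will always compute special fibers in this way, and so we will never have to expand the
polynomials $\delta^i(f_j)$.

\section{Witt vectors of square zero}

Throughout this section, $B$ is a $k$-algebra.

\subsection{} \emph{The operators $\tau_i$ and $\sigma$.}
For $x\in W(B)$ and $i\in\bN$, put
$$
\tau_i(x)=x_i^{q^i}\in B.
$$
On any $\delta$-ring, let $\sigma$ denote the operator $\varphi\circ\delta$. In general it is not a
ring homomorphism.

\begin{lemma}\label{lem:diagonal}
Let $m\in\bN$, and let $x,y\in W(B)$ satisfy $\tau_i(x)^2=\tau_i(y)^2=0$ for all $i<m$. Then the
components of $xy$ of index $0,\dots,2m$ are
$$
\tau_0(x)\tau_0(y),\ 0,\ \tau_1(x)\tau_1(y),\ 0,\ \dots,\ 0,\ \tau_m(x)\tau_m(y).
$$
\end{lemma}

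\begin{proof}
By \ref{sub:witt}(d) and \ref{lem:char-p}(b), we have
$$
xy\equiv\sum_{i+j\leq 2m}V^{i+j}\big[x_i^{q^j}y_j^{q^i}\big]\mod V^{2m+1}W(B).
$$
Consider a term with $i<j$. Then $i<m$ and $q^j\geq2q^i$. So $x_i^{q^j}$ is a multiple of
$\tau_i(x)^2$, and the term is zero. By symmetry, the terms with $j<i$ are zero. What remains is
$\sum_{i\leq m}V^{2i}[\tau_i(x)\tau_i(y)]$, which has the stated components by \ref{sub:witt}(d).
\end{proof}

\begin{proposition}\label{pro:square-zero}
Let $x,y\in W(B)$.
\begin{enumerate}
\item We have $x^2=0$ if and only if $\tau_i(x)^2=0$ for all $i\in\bN$.
\item If $x^2=y^2=0$, then $(xy)_{2i}=\tau_i(x)\tau_i(y)$ and $(xy)_{2i+1}=0$ for all $i\in\bN$.
\item If $x^2=0$, then $\tau_i(\sigma(x))=\tau_{i+1}(x)$ for all $i\in\bN$, and $\sigma(x)^2=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a): If every $\tau_i(x)^2$ vanishes, then $x^2=0$ by \ref{lem:diagonal}. Conversely, suppose
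$x^2=0$, and assume by induction that $\tau_i(x)^2=0$ for $i<m$. Then \ref{lem:diagonal} gives
$\tau_m(x)^2=(x^2)_{2m}=0$.

(b): By (a), we can apply \ref{lem:diagonal} for every $m$.

(c): Since $x^q=0$, we have
$$
\varphi(x)=\pi\,\delta(x)=V\varphi(\delta(x))=V(\sigma(x)),
$$
by \ref{lem:char-p}(a). Comparing the components of index $i+1$ gives $\sigma(x)_i=x_{i+1}^q$, and
raising this to the power $q^i$ gives $\tau_i(\sigma(x))=\tau_{i+1}(x)$. The last assertion then
follows from (a).
\end{proof}

\section{Difference algebras in special fibers}

We now translate \ref{pro:square-zero} into a statement about presentations.

\subsection{} \emph{Quadratic systems.}\label{sub:systems}
Let $\Sigma$ be a set, and consider variables $\xi_{s,i}$ with $s\in\Sigma$ and $i\in\bN$. For a
polynomial $f$ in these variables and $n\in\bN$, let $f^{(n)}$ denote the result of replacing each
$\xi_{s,i}$ by $\xi_{s,i+n}$. A \emph{quadratic system} on $\Sigma$ is a set $F$ of polynomials,
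each of which is either a monomial of degree two or a difference of two such monomials. It is
\emph{finite} if $\Sigma$ and $F$ are finite.

We attach two objects to $F$. For any ring $K$, the first is the difference algebra
$$
D_K(F)=K[\xi_{s,i}]\big/\big(\xi_{s,i}^2,\ f^{(n)}\;:\;s\in\Sigma,\ i,n\in\bN,\ f\in F\big).
$$
The second is the $\delta$-ring $A(F)$ with generators $(u_s)_{s\in\Sigma}$ and relations
$$
u_s^2\quad(s\in\Sigma),\qquad f\big(\sigma^i(u_s)\big)\quad(f\in F),
$$
where the last expression means that $\sigma^i(u_s)$ is substituted for $\xi_{s,i}$. The shifts
$f^{(n)}$ are not listed among the relations of $A(F)$, and so $A(F)$ is finitely presented when
$F$ is finite.

\begin{theorem}\label{thm:transfer}
For any quadratic system $F$, there is an isomorphism of $k$-algebras
\begin{equation}\label{eq:fiber}
A(F)/\pi A(F)\;\cong\;D_k(F)[x_{s,i}]\big/\big(x_{s,i}^{q^i}-\xi_{s,i}\;:\;s\in\Sigma,\ i\in\bN\big)
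\end{equation}
sending $\sigma^i(u_s)$ to $\xi_{s,i}$. In particular, the rule $\xi_{s,i}\mapsto\sigma^i(u_s)$
defines an injective ring homomorphism $D_k(F)\to A(F)/\pi A(F)$.
\end{theorem}

\begin{proof}
Let $B$ be a $k$-algebra, and let $(y_s)_{s\in\Sigma}$ be a family of elements of $W(B)$. Give
$x_{s,i}$ the value $(y_s)_i$, and give $\xi_{s,i}$ the value $\tau_i(y_s)$. By
\ref{pro:square-zero}(a), the relations $y_s^2=0$ hold if and only if all the $\xi_{s,i}^2$
vanish.

Suppose they do. By \ref{pro:square-zero}(c), each $\sigma^i(y_s)$ has square zero, and
\begin{equation}\label{eq:shift}
\tau_n\big(\sigma^i(y_s)\big)=\xi_{s,i+n}.
\end{equation}
So by \ref{pro:square-zero}(b), the Witt vector $\sigma^i(y_s)\,\sigma^j(y_t)$ has the component
$\xi_{s,i+n}\,\xi_{t,j+n}$ at the index $2n$ and the component $0$ at every odd index. The relation
attached to $f\in F$ says that one such vector is zero or that two such vectors are equal. Either
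condition can be read componentwise. It therefore holds if and only if $f^{(n)}$ vanishes for every
$n\in\bN$.

By \ref{sub:fiber}, the two sides of (\ref{eq:fiber}) thus represent the same functor. The class of
$\sigma^i(u_s)$ corresponds to $\sigma^i(y_s)_0$, which is $\xi_{s,i}$ by the case $n=0$ of
(\ref{eq:shift}). Finally, the right-hand side of (\ref{eq:fiber}) is a free $D_k(F)$-module on the
monomials in which each $x_{s,i}$ has exponent less than $q^i$. This gives the injectivity.
\end{proof}

\subsection{} \emph{Example.}\label{sub:dual-numbers}
The $\delta$-ring with one generator $u$ and the single relation $u^2$ has special fiber
$$
k[x_0,x_1,x_2,\dots]\big/\big(x_0^2,\ x_1^{2q},\ x_2^{2q^2},\ \dots\big).
$$
This is the special fiber of the infinite arithmetic jet space of $\operatorname{Spec}R[u]/(u^2)$.
The $p$-jets of some other finite algebras were studied by Buium~\cite{Buium-jets}.

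\begin{corollary}\label{cor:no-basis}
There is a family of $\delta$-ideals $I_T\subset R\{u\}$, indexed by the subsets $T$ of
$\{1,2,\dots\}$, such that $T\subseteq T'$ implies $I_T\subseteq I_{T'}$, and such that the ideals
$I_T+\pi R\{u\}$ are pairwise distinct. In particular, the ascending chain condition on
$\delta$-ideals fails even modulo $\pi$.
\end{corollary}

\begin{proof}
Take $\Sigma$ to have one element, let $F_T=\{\xi_0\xi_n:n\in T\}$, and let $I_T$ be the kernel of
$R\{u\}\to A(F_T)$. The algebra $D_k(F_T)$ is defined by monomials. So for $n\geq1$, the element
$\xi_0\xi_n$ vanishes in it if and only if $n\in T$. By \ref{thm:transfer}, the element
$u\,\sigma^n(u)$ then lies in $I_T+\pi R\{u\}$ if and only if $n\in T$.
\end{proof}

\section{Counter machines}

This section does not involve Witt vectors. The simulation of counter machines by algebraic
relations is a standard technique; see Kharlampovich--Sapir~\cite{Kharlampovich-Sapir}, and for
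commutative rings Mayr--Meyer~\cite{Mayr-Meyer} and Umirbaev~\cite{Umirbaev}. The use of
determinism to handle relations applied backwards is due to Post~\cite{Post}. Our particular
constraint is that all relations must be homogeneous and quadratic.

\subsection{} \emph{Two-counter machines.}\label{sub:machines}
A two-counter machine has two counters $a$ and $b$ with values in $\bN$, a finite set $Q$ of
states, an initial state $r\in Q$, and a final state $h\in Q$. Each state $s\neq h$ carries exactly
one instruction. It concerns one counter $c\in\{a,b\}$ and has one of the following forms, where
$s',s''\in Q$:
\begin{itemize}
\item \emph{increment}: add $1$ to $c$ and go to $s'$;
\item \emph{test}: if $c>0$, subtract $1$ from $c$ and go to $s'$; otherwise go to $s''$.
\end{itemize}
A configuration is a triple $(s,m,n)$ consisting of a state and the values of $a$ and $b$. It has
exactly one successor if $s\neq h$. We say it \emph{halts} if the machine, started there, reaches
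the state $h$. Thus a configuration with $s\neq h$ halts if and only if its successor does.

Minsky's theorem~\cite{Minsky} says that for every recursively enumerable set $S\subseteq\bN$,
there is a two-counter machine for which $(r,2^n,0)$ halts if and only if $n\in S$. Choose $S$
nonrecursive and fix such a machine. Then the set
$$
H=\{\,n\in\bN\;:\;(r,n,0)\text{ halts}\,\}
$$
is not recursive.

\subsection{} \emph{The quadratic system of the machine.}\label{sub:machine-system}
Let $\bar Q$ consist of one new symbol $\bar s$ for each state $s$ carrying a test, and let
$\Sigma$ be the disjoint union of $Q$, $\bar Q$ and $\{a,b,o,w\}$. For any $s\in\Sigma$, abbreviate
$\xi_{s,i}$ to $s_i$.

Consider the following relations, where $i\in\bN$. For every $s\in Q$:
\begin{equation}\label{rel:move}
s_i\,w_i=s_{i+1}\,w_{i+1}.
\end{equation}
For every $s$ carrying an increment, with counter $c$ and next state $s'$:
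\begin{equation}\label{rel:inc}
s_i\,c_i=s'_i\,c_{i+1}.
\end{equation}
For every $s$ carrying a test, with counter $c$ and next states $s'$ and $s''$:
\begin{align}
s_{i+1}\,c_{i+1}&=s'_{i+1}\,c_i,\label{rel:dec}\\
s_i\,c_i&=\bar s_i\,c_i,\label{rel:zero-1}\\
\bar s_i\,o_i&=s''_i\,o_i.\label{rel:zero-2}
\end{align}
And for the final state:
\begin{equation}\label{rel:halt}
h_i\,w_i=0.
\end{equation}
Let $F$ be the finite quadratic system given by the instances with $i=0$. The other instances are
their shifts.

One can picture the symbols as pebbles on $\bN$. The positions of $a$ and $b$ are the values of the
counters, and $o$ marks the origin. The state travels in the company of $w$, and it acts on a
counter when it finds it. A barred state cannot travel; this is how (\ref{rel:zero-1}) and
(\ref{rel:zero-2}) together test whether a counter is at the origin.

\begin{proposition}\label{pro:machine}
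Let $K$ be a nonzero ring. For $n\in\bN$, the monomial $r_0\,w_0\,a_n\,b_0\,o_0$ vanishes in
$D_K(F)$ if and only if $n\in H$.
\end{proposition}

\begin{proof}
Call a monomial \emph{admissible} if it is of the form
$$
\mu(s,j,m,n)=s_j\,w_j\,a_m\,b_n\,o_0,\qquad s\in Q\cup\bar Q,\quad j,m,n\in\bN.
$$

First suppose $n\in H$. For $s\in Q$, the class of $\mu(s,j,m,n')$ in $D_K(F)$ is independent of
$j$, by (\ref{rel:move}). So it depends only on the configuration $(s,m,n')$. It does not change
when we pass to the successor. Indeed, take $j$ to be the value of the counter named in the
instruction. Then apply (\ref{rel:inc}) for an increment, (\ref{rel:dec}) for a test with $j>0$,
and (\ref{rel:zero-1}) followed by (\ref{rel:zero-2}) for a test with $j=0$. The class is zero when
$s=h$, by (\ref{rel:halt}). Hence $\mu(r,0,n,0)$ vanishes.

For the converse, attach a configuration to each admissible monomial as follows:
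$$
\mu(s,j,m,n)\mapsto(s,m,n)\quad(s\in Q),\qquad
\mu(\bar s,j,m,n)\mapsto
\begin{cases}(s,m,n)&\text{if } j>0,\\ (s'',m,n)&\text{if } j=0.\end{cases}
$$
Define a $K$-linear map $\lambda\colon K[\xi_{s,i}]\to K$ by sending a monomial to $1$ if it is
admissible and its configuration does not halt, and to $0$ otherwise. If $n\notin H$, then
$\lambda(\mu(r,0,n,0))=1$. So it suffices to show that $\lambda$ kills the product of each defining
relation of $D_K(F)$ with each monomial $\nu$.

A multiple of $\xi_{s,i}^2$ is never admissible, and an admissible multiple of $h_iw_i$ has a
halting configuration. So $\lambda$ kills these.

Now let $\alpha=\beta$ be one of (\ref{rel:move})--(\ref{rel:zero-2}). By inspection, $\nu\alpha$
is admissible if and only if $\nu\beta$ is. Assume both are, and compare their configurations.
\begin{itemize}
\item For (\ref{rel:move}), they are equal.
\item For (\ref{rel:inc}) and (\ref{rel:dec}), the second is the successor of the first.
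\item For (\ref{rel:zero-1}), they are equal if $i>0$. If $i=0$, the counter $c$ has the value $0$,
and so the second is the successor of the first.
\item For (\ref{rel:zero-2}), admissibility forces $i=0$, and then they are equal.
\end{itemize}
In each case one halts if and only if the other does. Therefore
$\lambda(\nu\alpha)=\lambda(\nu\beta)$.
\end{proof}

\section{The word problem and the isomorphism problem}

We keep the set $H$ of \ref{sub:machines} and the system $F$ of \ref{sub:machine-system}.

\subsection{} \emph{The ring $A$.}\label{sub:A}
Let $A$ be the $\delta$-ring obtained from $A(F)$ by adding one generator $t$ and the three
relations
$$
\delta(t),\qquad t^2,\qquad \pi t.
$$
It is finitely presented. Put
$$
e=t\,u_r\,u_w\,u_b\,u_o,\qquad g_n=e\cdot\sigma^n(u_a)\quad(n\in\bN).
$$
Let $B$ be a $k$-algebra. By \ref{lem:char-p}(c)--(d), the solutions in $W(B)$ of the three new
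relations are exactly the vectors $[\epsilon]$ with $\epsilon\in B$ and $\epsilon^2=0$. So by
\ref{sub:fiber}, we have
\begin{equation}\label{eq:A-fiber}
A/\pi A=\big(A(F)/\pi A(F)\big)[t]/(t^2).
\end{equation}

\begin{theorem}\label{thm:word}
If $n\in H$, then $g_n=0$ in $A$. If $n\notin H$, then $g_n\notin\pi A$.
\end{theorem}

\begin{proof}
Write $g_n=t\gamma_n$, where $\gamma_n=u_r\,u_w\,\sigma^n(u_a)\,u_b\,u_o\in A(F)$. Modulo $\pi$,
the element $\gamma_n$ is the image of $r_0w_0a_nb_0o_0$ under the injection of
\ref{thm:transfer}. By \ref{pro:machine}, it therefore lies in $\pi A(F)$ if and only if $n\in H$.
If it does, then $g_n=0$ because $\pi t=0$. If it does not, then $g_n\notin\pi A$ by
(\ref{eq:A-fiber}).
\end{proof}

Thus in every ring through which the map $A\to A/\pi A$ factors, $g_n$ vanishes exactly when
$n\in H$. This proves theorem A.

\begin{corollary}\label{cor:no-bound}
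Let $R=\bZ$ and $\pi=p$, and let $f_1,\dots,f_l$ be the relations of $A$. There is no computable
function $N\colon\bN\to\bN$ such that, for all $n\in H$, the polynomial $g_n$ lies in the ideal
generated by $p$ and the $\delta^i(f_j)$ with $i\leq N(n)$.
\end{corollary}

\begin{proof}
For given $n$, membership in this ideal is a question about finitely many polynomials over $\bF_p$,
and it can be decided with Gr\"obner bases. By \ref{thm:word}, the answer is negative whenever
$n\notin H$. So such a function would make $H$ recursive.
\end{proof}

\subsection{} \emph{The rings $C$ and $C_n$.}\label{sub:C}
Let $C$ be obtained from $A$ by adding a generator $z$ and the relation $\delta(z)$. Let $C_n$ be
obtained from $C$ by adding the relation $zg_n$.

By \ref{lem:char-p}(c), the solutions of $\delta(z)=0$ in $W(B)$ are the vectors $[\zeta]$ with
$\zeta\in B$. At any solution of the relations of $C$, the value of $zg_n$ is a multiple of the
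value $[\epsilon]$ of $t$. By \ref{lem:char-p}(d), it therefore vanishes if and only if its
component of index $0$ does. Hence
\begin{equation}\label{eq:C-fiber}
C/\pi C=(A/\pi A)[z],\qquad C_n/\pi C_n=(A/\pi A)[z]/(zg_n).
\end{equation}

\begin{lemma}\label{lem:primary}
Let $L$ be a $k$-algebra generated by nilpotent elements, and let $P$ be a polynomial ring over $L$
in any set of variables. Then every zero divisor of $P$ is nilpotent.
\end{lemma}

\begin{proof}
Suppose $fg=0$ in $P$ with $g\neq0$. Since $f$ and $g$ have finitely many coefficients, we may
assume that $L$ is generated by finitely many nilpotent elements. They generate a nilpotent ideal
$\mathfrak n$ with $L/\mathfrak n=k$. Choose $i$ such that $g\in\mathfrak n^iP$ and
$g\notin\mathfrak n^{i+1}P$. The module $\mathfrak n^iP/\mathfrak n^{i+1}P$ is free over the domain
$P/\mathfrak nP$, and $f$ kills a nonzero element of it. So $f\in\mathfrak nP$.
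\end{proof}

\begin{theorem}\label{thm:iso}
If $n\in H$, the canonical map $C\to C_n$ is an isomorphism of $\delta$-rings. If $n\notin H$, the
rings $C/\pi C$ and $C_n/\pi C_n$ are not isomorphic.
\end{theorem}

\begin{proof}
If $n\in H$, then $zg_n=0$ already in $C$, by \ref{thm:word}.

Suppose $n\notin H$. By (\ref{eq:fiber}) and (\ref{eq:A-fiber}), the $k$-algebra $A/\pi A$ is
generated by nilpotent elements, and sending the $x_{s,i}$ and $t$ to zero defines a map
$A/\pi A\to k$. By (\ref{eq:C-fiber}) and \ref{lem:primary}, every zero divisor of $C/\pi C$ is
nilpotent.

This is not true of $C_n/\pi C_n$. That ring maps onto $k[z]$, and so $z$ is not nilpotent in it.
Setting $z=0$ maps it onto $A/\pi A$, and so $g_n$ is nonzero in it, by \ref{thm:word}. But
$zg_n=0$.
\end{proof}

Since $\pi$-adic completion does not change the special fiber, this proves theorem B.

\section{Variants}

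\subsection{} \emph{Several primes.}\label{sub:several}
Let $E$ be a set of maximal ideals of $R$ with finite residue fields, and assume $\pi R\in E$. Put
$E'=E\setminus\{\pi R\}$. Borger~\cite{Borger} defines the category of $\Lambda_{R,E}$-rings, whose
torsion-free objects are the $R$-algebras with commuting Frobenius lifts at the ideals in $E$. When
$R=\bZ$ and $E$ is the set of all maximal ideals, these are the $\lambda$-rings (\cite{Borger},
1.17). Every $\Lambda_{R,E}$-ring has an underlying $\delta$-ring.

We need three facts from that paper.
\begin{enumerate}
\item The forgetful functor from $\Lambda_{R,E}$-rings to $R$-algebras has a right adjoint $W_E$
(1.16--1.17).
\item The canonical map of $\delta$-rings $W_E(B)\to W(W_{E'}(B))$ is an isomorphism (5.4).
\item If every ideal in $E'$ generates the unit ideal of $B$, then $W_{E'}(B)$ is the product ring
$B^I$, where $I=\bN^{(E')}$, and the counit is the projection onto the factor of index $0$ (1.8).
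\end{enumerate}
If $G$ is a $\delta$-ring given by generators and relations, let $G_E$ denote the
$\Lambda_{R,E}$-ring with the same generators and relations.

\begin{proposition}\label{pro:several}
Theorems \ref{thm:word} and \ref{thm:iso} hold for the finitely presented $\Lambda_{R,E}$-rings
$A_E$, $C_E$ and $(C_n)_E$. In particular, theorems A and B hold for $\lambda$-rings.
\end{proposition}

\begin{proof}
The statements for $n\in H$ follow from the existence of the map $A\to A_E$ of $\delta$-rings.

Let $B$ be a $k$-algebra. By \ref{sub:several}(b)--(c), we have $W_E(B)=W(B)^I$ as $\delta$-rings.
So by \ref{sub:several}(a) and \ref{sub:fiber}, we have $\Hom_R(G_E,B)=\Hom_R(G,B)^I$ for any $G$.
In other words, $G_E/\pi G_E$ is the tensor product over $k$ of copies of $G/\pi G$ indexed by $I$,
and $G/\pi G\to G_E/\pi G_E$ is the inclusion of the factor of index $0$. In particular, this map
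is injective.

Now suppose $n\notin H$. By the injectivity, $g_n\notin\pi A_E$, and the special fiber of $(C_n)_E$
has a zero divisor which is not nilpotent. The special fiber of $C_E$ has none, by
\ref{lem:primary}.
\end{proof}

\subsection{} \emph{Torsion-free presentations.}\label{sub:torsion-free}
One can also interpret a presentation in the category of $\pi$-torsion-free $\delta$-rings, which
amounts to dividing out all $\pi$-power torsion. Here section 2 is not needed, because one can
cancel $\pi$.

Let $F$ be any quadratic system. The $R$-algebra $D=D_R(F)$ is defined by setting monomials equal
to each other or to zero, and so it is a free $R$-module. Since its relations are homogeneous and
stable under shifting, there is an $R$-algebra endomorphism $\varphi$ of $D$ with
$\varphi(\xi_{s,i})=\pi\xi_{s,i+1}$. It lifts the $q$-th power map because $\xi_{s,i}^q=0$. Thus
$D$ is a $\delta$-ring, and $\delta(\xi_{s,i})=\xi_{s,i+1}$.

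\begin{proposition}\label{pro:torsion-free}
In the category of $\pi$-torsion-free $\delta$-rings, $D$ is presented by the generators
$u_s=\xi_{s,0}$ and the relations $u_s^2$ and $f(\delta^i(u_s))$, where $s\in\Sigma$ and $f\in F$.
In particular, this category has a finitely presented object whose word problem is unsolvable, both
exactly and modulo $\pi$.
\end{proposition}

\begin{proof}
Let $(y_s)$ be a solution of these relations in a $\pi$-torsion-free $\delta$-ring. If $x^2=0$ in
such a ring, then $\varphi(x)=\pi\delta(x)$; hence $\pi^2\delta(x)^2=0$, and so $\delta(x)^2=0$. By
induction, each $\delta^i(y_s)$ has square zero, and $\varphi$ sends it to $\pi\delta^{i+1}(y_s)$.
Applying $\varphi^n$ to $f(\delta^i(y_s))=0$ and cancelling $\pi^{2n}$ gives
$f^{(n)}(\delta^i(y_s))=0$. So $\xi_{s,i}\mapsto\delta^i(y_s)$ defines a map of $\delta$-rings on
$D$, and it is the only one sending each $u_s$ to $y_s$.

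For the last statement, take $F$ as in \ref{sub:machine-system}, and apply \ref{pro:machine} with
$K=R$ and with $K=k$.
\end{proof}

\subsection{} \emph{The role of nilpotent elements.}\label{sub:BMS}
Let $R=\bZ$ and $\pi=p$. The elements $g_n$ of theorem A are nilpotent, and modulo $p$ this cannot
be avoided. The reason is the following theorem of B\'elair--Macintyre--Scanlon~\cite{BMS}: for $K$
algebraically closed of characteristic $p$, the first-order theory of the ring $W(K)$ with its
Frobenius automorphism is independent of $K$ and is decidable.

\begin{proposition}\label{pro:nilpotence}
There is an algorithm which, given a finite presentation of a $\delta$-ring $G$ over $\bZ$ and an
element $g\in G$, decides whether $g$ is nilpotent in $G/pG$.
\end{proposition}

\begin{proof}
An element is nilpotent if and only if it vanishes under all maps to algebraically closed fields.
By \ref{sub:fiber}, this means here that $g(y)\in pW(K)$ for every $K$ as in \ref{sub:BMS} and
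every solution $y$ of the relations in $W(K)$. In $W(K)$, the operator $\delta$ is defined by the
equation $p\,\delta(x)=\varphi(x)-x^p$. So the condition is a sentence of the theory in
\ref{sub:BMS}.
\end{proof}

\subsection{} \emph{What is not proved here.}
The ring $A$ of \ref{sub:A} has $\pi$-torsion, and the ring $D$ of \ref{pro:torsion-free} is only
shown to be finitely presented among torsion-free $\delta$-rings. I do not know whether there is a
finitely presented $\delta$-ring which is torsion free and whose special fiber has unsolvable word
problem. Nor do I know what happens when the relations are ordinary polynomials in the generators,
with no occurrence of $\delta$. Finally, \ref{lem:diagonal} depends on the exponents $q^i$ and
$q^j$ in \ref{lem:char-p}(b), which have no counterpart for derivations, and so our argument says
nothing about Ritt's original problem.

\end{document}
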